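\documentclass[11pt,twoside,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cum}{cum}

\begin{document}
\title[Short proofs of quenched limit theorems]{Short proofs of quenched limit theorems under mixing of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random dynamical systems, quenched limit theorems, cumulants, return times.}
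\subjclass{37H12, 37A25, 60F05}
\maketitle

\begingroup
\leftskip4em
\rightskip\leftskip
\begin{small}
\paragraph*{Abstract}
Auer proved a quenched central limit theorem and a quenched Poisson limit theorem for random dynamical systems that are stretched exponentially mixing of all orders. We give short, self-contained proofs of both. For the first, we delete the times at which mixing is slow before looking at any higher moment, after which the deterministic cumulant argument applies. For the second, a pointwise inequality for the number of visits replaces slow recurrence and the multi-scale analysis of the moments. The proofs also need less. In the central limit theorem only the threshold of order two has to be integrable, and the Poisson law for hitting times holds for maps that are merely measurable.
\end{small}
\par
\endgroup

\part{Results}

\section{Introduction}

When the correlations of every order of a dynamical system decay quickly, limit theorems can be read off from moments. Bj\"orklund and Gorodnik \cite{BG} obtained the central limit theorem (CLT) in this way, using cumulants. Dolgopyat, Fayad and Liu \cite{DFL} obtained the Poisson limit theorem (PLT) for visits to small balls, using factorial moments.

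For a random dynamical system one asks for \emph{quenched} versions of these results, valid for almost every fixed realisation $\omega$ of the noise. See \cite{Ki} for the CLT, and \cite{RSV,HRY,CS} for hitting times. The new difficulty is that the time one must wait for mixing to set in depends on $\omega$, and is typically unbounded along an orbit.

Auer \cite{A} encoded this waiting time in random thresholds $N_m^*(\omega)$, one for each order $m$ of mixing. His two main results are the quenched CLT when all thresholds are integrable \cite[Theorem 4]{A}, and the quenched PLT with no condition on the thresholds \cite[Theorem 10]{A}. We know of no other proofs of these theorems. Here we prove both in full, with one simplification in each case.

\textbf{(A) Deleting the slow times.}
The proof of the CLT in \cite{A} keeps the times with a large threshold inside every moment. It controls them by inclusion--exclusion over ``bad pairs'' and an induction over sums along arbitrary subsets. A second induction identifies the Gaussian moments. We observe that the sum over the slow times is $o(\sqrt N)$ in $L^2$, so it can be dropped at the outset. What remains mixes uniformly, and its cumulants of order at least three are $O(N(\log N)^{C})$. No bad pairs and no inductions are needed, and only $N_2^*$ has to be integrable.

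\textbf{(B) Bounding the largest cluster.}
In the PLT, the task is to discard tuples of visits in which two visits are close in time. In \cite{A}, following \cite{DFL}, this is done by proving a quantitative slow recurrence property, transferring it along the orbit of $\omega$, sorting the tuples by scale and by number of clusters, and applying mixing to each class. We use one scale and do not sort the tuples. Let $W$ be the number of visits, and $V$ the largest number of visits that closely follow a single one. There are at most $m^2W^{m-1}V$ offending $m$-tuples, and the same count bounds the moments of $W$. It therefore suffices to show that $V\to0$ in every $L^m$, with no rate. This comes from mixing of order two and Lebesgue's differentiation theorem.

\textbf{Earlier ideas.}
Discarding a sparse set of times is Auer's device in the PLT, and he suggests in \cite{A} that it may have further uses. It is related to inducing on a good set of realisations \cite{Ki}. Our cumulant estimate is a one-dimensional version of that in \cite{BG}, and the pigeonhole choice of scale appears in both \cite{BG} and \cite{A}. Lemma~\ref{goodlem}(b) is a form of Maker's ergodic theorem \cite{Ma}. The covering estimate for close returns goes back to Saussol \cite{S06}; see \cite{MR,A} for random systems. Lebesgue density points are used to exclude short returns in \cite{S09,Ro}. The variance computation and the smoothing of balls are standard. Our contribution is the reduction in (A), and the weighted return function \eqref{Rdef} together with the counting argument in (B).

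Sections~\ref{setsec} and~\ref{mixsec} fix the setting. The theorems are stated in Sections~\ref{cltsec} and~\ref{pltsec}, and proved in Sections~\ref{cltproofsec} and~\ref{pltproofsec}. For examples, and for criteria that imply mixing of all orders, we refer to \cite{A}.

\section{Setting and notation}\label{setsec}

The driving system $\sigma$ is an invertible, ergodic, measure-preserving map of a probability space $(\Omega,\P)$. The maps $T_\omega$ act on a Riemannian manifold $M$ of dimension $d$, and
\[
T_\omega^n=T_{\sigma^{n-1}\omega}\circ\dots\circ T_\omega .
\]
The skew product $\S(x,\omega)=(T_\omega x,\sigma\omega)$ is measurable and preserves a probability measure $\nu=\int\mu_\omega\d\P(\omega)$. Thus $T_\omega$ pushes $\mu_\omega$ forward to $\mu_{\sigma\omega}$ for almost every $\omega$. We write $\mu$ for the marginal of $\nu$ on $M$, and $\E$ for integration against $\P$. All objects indexed by $\omega$ depend measurably on it. After removing an invariant null set, any hypothesis that holds for almost every $\omega$ holds along the whole orbit of $\omega$.

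The open ball of radius $r$ about $x$ is $B_r(x)$. We write $\alpha\ll\beta$ for $\alpha=O(\beta)$, and $\alpha\asymp\beta$ if also $\beta\ll\alpha$. Implied constants may depend on the order $m$ under consideration. Convergence in distribution under measures $Q$ is denoted by $\overset{Q}{\Longrightarrow}$.

\section{Mixing of all orders}\label{mixsec}

The following notion is \cite[Definition 2]{A}. Let $\BB$ be a Banach algebra of functions on $M$.

\begin{definition}
The system $(T_\omega)$ is quenched stretched exponentially mixing of all orders in $\BB$ if there are $\gamma>0$, $\theta\in(0,1]$ and thresholds $N_m^*:\Omega\to\N$, $m\geq2$, with the following property. For $\P$-a.e.\ $\omega$, all $m\geq 2$ and all $f_0,\dots,f_{m-1}\in\BB$,
\begin{equation}\label{mix}
\left|\int_M\prod_{j=0}^{m-1}f_j\circ T_\omega^{k_j}\d\mu_\omega-\prod_{j=0}^{m-1}\int_Mf_j\d\mu_{\sigma^{k_j}\omega}\right|
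\leq e^{-\gamma\min_j(k_{j+1}-k_j)^\theta}\prod_{j=0}^{m-1}\|f_j\|_{\BB}
\end{equation}
whenever $k_0=0$ and $k_{j+1}-k_j\geq N_m^*(\sigma^{k_j}\omega)$ for $0\leq j\leq m-2$.
\end{definition}

Applying \eqref{mix} at $\sigma^{k_0}\omega$ shows that it holds for any $k_0\geq0$.

\section{The Central Limit Theorem (CLT)}\label{cltsec}

The CLT uses the following regularity assumption.

(R) There is $K\geq1$ such that, for almost every $\omega$, the operator $f\mapsto f\circ T_\omega$ maps $\BB$ to itself with norm at most $K$.

Let $\bar\BB$ be the set of families $\mathbf f=(f_\omega)$ of real functions in $\BB$ with $\int_Mf_\omega\d\mu_\omega=0$ and $\sup_\omega(\|f_\omega\|_\BB+\|f_\omega\|_{\infty})<\infty$. Put $S_{N,\omega}(\mathbf f)=\sum_{k=0}^{N-1}f_{\sigma^k\omega}\circ T_\omega^k$.

\begin{theorem}\label{cltthm}
Let $(T_\omega)$ be quenched stretched exponentially mixing of all orders in $\BB$. Assume (R) and $N_2^*\in L^1(\P)$, and let $\mathbf f\in\bar\BB$. Then, for $\P$-a.e.\ $\omega$,
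\begin{equation}\label{variance}
\lim_{N\to\infty}\frac1N\int_MS_{N,\omega}(\mathbf f)^2\d\mu_\omega
=\E\left(\int_Mf_\omega^2\d\mu_\omega+2\sum_{n=1}^\infty\int_Mf_\omega\cdot f_{\sigma^n\omega}\circ T_\omega^n\d\mu_\omega\right)=:\sigma_{\mathbf f}^2<\infty,
\end{equation}
and
\[
\frac{S_{N,\omega}(\mathbf f)}{\sqrt N}\overset{\mu_\omega}{\Longrightarrow}\mathcal N(0,\sigma_{\mathbf f}^2).
\]
\end{theorem}

This contains \cite[Theorem 4]{A}, where $N_m^*\in L^1(\P)$ is required for every $m$.

\section{The Poisson Limit Theorem (PLT)}\label{pltsec}

Now let $\BB=C^\kappa$ with $\kappa>0$. Given $B\subset M$, let $\tau_1<\tau_2<\dots$ be the times $k\geq1$ at which $T_\omega^ky\in B$, and put
\[
\Phi_B(y,\omega)=(\tau_1,\ \tau_2-\tau_1,\ \tau_3-\tau_2,\ \dots).
\]
Entries that involve a missing visit are set to $\infty$. Let $\Phi_{Exp}$ be a sequence of independent exponential variables of mean one, and write $\mu_\omega|_B$ for $\mu_\omega$ conditioned on $B$. The hypotheses are as follows.

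(VOL) The measures $\mu_\omega$ have densities $\rho_\omega$ with respect to $\vol$, and $\rho_\omega(x)$ is essentially bounded on $M\times\Omega$.

(APER) For $\nu$-a.e.\ $(x,\omega)$ we have $T_\omega^nx\neq x$ for all $n\geq1$.

(R') The norms $\|T_\omega\|_{C^\kappa}$ are bounded uniformly in $\omega$.

\begin{theorem}\label{pltthm}
Let $(T_\omega)$ be quenched stretched exponentially mixing of all orders in $C^\kappa$, and assume (VOL) and (APER). Then, for $\nu$-a.e.\ $(x,\omega)$,
\begin{equation}\label{hit}
\mu(B_r(x))\,\Phi_{B_r(x)}(\cdot,\omega)\overset{\mu_\omega}{\Longrightarrow}\Phi_{Exp}\quad\text{as }r\to0 .
\end{equation}
If (R') holds as well, then for $\nu$-a.e.\ $(x,\omega)$,
\begin{equation}\label{ret}
\mu(B_r(x))\,\Phi_{B_r(x)}(\cdot,\omega)\overset{\mu_\omega|_{B_r(x)}}{\Longrightarrow}\Phi_{Exp}\quad\text{as }r\to0 .
\end{equation}
\end{theorem}

This contains \cite[Theorem 10]{A}, where the densities are also required to be continuous almost everywhere, and (R') is assumed for both conclusions.

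\begin{remark}
We apply \eqref{mix} only when the smallest gap is at least $\max_{j\leq m-2}N_m^*(\sigma^{k_j}\omega)$. The proof therefore also covers \cite[Remark 11]{A}, where there are no thresholds and the bound in \eqref{mix} carries a factor $H_m(C(\sigma^{k_0}\omega),\dots,C(\sigma^{k_{m-2}}\omega))$ with $H_m$ locally bounded. Indeed, let $N_m^*(\omega)$ be the least $n$ such that $H_m\leq e^{\gamma n^\theta/2}$ on $[0,C(\omega)]^{m-1}$, and replace $\gamma$ by $\gamma/2$.
\end{remark}

\part{Proofs}

\section{Proof of the CLT}\label{cltproofsec}

In both proofs, the slow times are controlled by the following lemma.

\begin{lemma}\label{goodlem}
(a) There are constants $L_m$ and an almost surely finite function $D$ on $\Omega$ such that $N_m^*\leq L_mD$ for all $m\geq2$.

(b) Let $a_i\in L^1(\P)$ decrease to $0$ almost surely. Then, for $\P$-a.e.\ $\omega$,
\[
\frac1N\sum_{k=0}^{N-1}a_i(\sigma^k\omega)\to0\quad\text{as }\min(i,N)\to\infty .
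\]
\end{lemma}

\begin{proof}
(a) Choose $L_m$ with $\P(N_m^*>L_m)\leq2^{-m}$. By the Borel--Cantelli lemma, $D=\sup_mN_m^*/L_m$ is almost surely finite.

(b) By monotonicity and the ergodic theorem, the upper limit is at most $\E(a_{i_0})$ for every $i_0$. By dominated convergence, $\E(a_{i_0})\to0$.
\end{proof}

We recall the basic facts on cumulants; see \cite[Section 6.1]{JLR}. The joint cumulant $\cum(Y_1,\dots,Y_m)$ of bounded random variables is a universal polynomial in the expectations of the products $\prod_{j\in I}Y_j$, $I\subset\{1,\dots,m\}$. It is symmetric and multilinear, and it vanishes if the variables split into two independent nonempty groups. Write $\cum_m(Y)=\cum(Y,\dots,Y)$. If $Z_N$ are centred, their variances tend to $s^2\geq0$, and $\cum_m(Z_N)\to0$ for every $m\geq3$, then $Z_N\Rightarrow\mathcal N(0,s^2)$ \cite{FS}.

\begin{proof}[Proof of Theorem \ref{cltthm}]
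Rescale so that $\|f_\omega\|_\BB+\|f_\omega\|_\infty\leq1$. Write $X_k=f_{\sigma^k\omega}\circ T_\omega^k$ and $S_N=\sum_{k<N}X_k$.

(i) \emph{The variance.} Put
\[
c_n(\omega)=\int_Mf_\omega\cdot f_{\sigma^n\omega}\circ T_\omega^n\d\mu_\omega,\qquad a_i=\sum_{n\geq i}|c_n| ,
\]
so that $\int X_kX_{k+n}\d\mu_\omega=c_n(\sigma^k\omega)$. We have $|c_n|\leq1$ for all $n$, and $|c_n|\leq e^{-\gamma n^\theta}$ for $n\geq N_2^*$. Hence $a_0\leq N_2^*+O(1)$ is integrable, and $a_i\searrow0$. The integral $\int S_N^2\d\mu_\omega$ differs from the $N$th Birkhoff sum of $c_0+2\sum_{n\geq1}c_n$ by at most
\[
2\sum_{k<N}a_{N-k}(\sigma^k\omega)\leq2\sum_{k<N}a_i(\sigma^k\omega)+2\sum_{N-i<k<N}a_0(\sigma^k\omega).
\]
For fixed $i$, the right side is $2N\E(a_i)+o(N)$ by the ergodic theorem. Since $\E(a_i)\to0$, this proves \eqref{variance}.

(ii) \emph{Deleting the slow times.} Let
\[
A=\{0\leq k<N\;|\;D(\sigma^k\omega)\leq\log N\},\qquad S_N'=\sum_{k\in A}X_k .
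\]
Expanding the square and applying Lemma~\ref{goodlem}(b) to the functions $a_0\one_{D>i}$ gives
\[
\int_M(S_N-S_N')^2\d\mu_\omega\leq2\sum_{k<N}(a_0\one_{D>\log N})(\sigma^k\omega)=o(N).
\]
So it suffices to prove the CLT for $S_N'/\sqrt N$, and the variance of this variable tends to $\sigma_{\mathbf f}^2$. It remains to show that $\cum_m(S_N')=o(N^{m/2})$ for each $m\geq3$.

(iii) \emph{Spread-out tuples.} Put $g_0=\log N$ and $g_{i+1}=g_i^{2/\theta}$, and let $N$ be large. We claim that
\begin{equation}\label{cumsmall}
|\cum(X_{k_1},\dots,X_{k_m})|\ll N^{-m}
\end{equation}
whenever $k_1\leq\dots\leq k_m$ lie in $A$ and $k_m-k_1>mg_m$.

One of the $m$ intervals $(g_i,g_{i+1}]$, $0\leq i<m$, contains none of the $m-1$ gaps $k_{j+1}-k_j$. Fix this $i$, and cut $\{1,\dots,m\}$ into clusters at the gaps that exceed $g_{i+1}$. There are at least two clusters, and the times within a cluster differ by at most $mg_i$. Let $(Y_1,\dots,Y_m)$ be obtained from $(X_{k_1},\dots,X_{k_m})$ by making the clusters independent while keeping the joint law within each. Then $\cum(Y_1,\dots,Y_m)=0$.

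We compare the moments of the two vectors. Let $I\subset\{1,\dots,m\}$, and let $J$ run over the nonempty intersections of $I$ with the clusters. With $k_J=\min_{j\in J}k_j$, assumption (R) gives
\[
\prod_{j\in J}X_{k_j}=F_J\circ T_\omega^{k_J},\qquad\|F_J\|_\BB\ll K^{mg_i\#J}.
\]
The times $k_J$ lie in $A$, so their thresholds of order at most $m$ are $O(\log N)$. They are more than $g_{i+1}\geq(\log N)^2$ apart. Hence \eqref{mix} applies. Since $g_{i+1}^\theta=g_i^2$ and $g_i\geq\log N$, it yields
\[
\left|\int_M\prod_{j\in I}X_{k_j}\d\mu_\omega-\prod_J\int_M\prod_{j\in J}X_{k_j}\d\mu_\omega\right|\ll K^{m^2g_i}e^{-\gamma g_i^2}\ll N^{-m}.
\]
The product over $J$ is the expectation of $\prod_{j\in I}Y_j$. All these moments lie in $[-1,1]$ and the cumulant is a fixed polynomial in them, so \eqref{cumsmall} follows.

(iv) \emph{Summation.} At most $O(Ng_m^{m-1})$ tuples in $A^m$ have diameter at most $mg_m$, and each has cumulant $O(1)$. By multilinearity and \eqref{cumsmall},
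\[
|\cum_m(S_N')|\ll Ng_m^{m-1}+1 .
\]
As $g_m$ is a fixed power of $\log N$, this is $o(N^{m/2})$ for $m\geq3$.
\end{proof}

\section{Proof of the PLT}\label{pltproofsec}

We write the proof for compact $M$. It is local, and Remark~\ref{localrem} covers the general case. Fix a bounded, jointly measurable version of $\rho_\omega(x)$. We use Lebesgue's differentiation theorem, the asymptotics $\vol(B_r(x))\sim c_dr^d$, and the following smoothing. If $u\geq0$ is bounded and supported in a small ball, and $\eta>0$ is small, then there is $h\in C^\kappa$ with
\begin{equation}\label{smooth}
u(y)\leq h(y)\leq\sup_{B_\eta(y)}u\quad\text{for all }y,\qquad\|h\|_{C^\kappa}\ll\eta^{-\kappa}\sup u .
\end{equation}
To obtain $h$, mollify $z\mapsto\sup_{B_{\eta/2}(z)}u$ in a chart, at a scale that is a small multiple of $\eta$.

Put $\delta_n=e^{-n^{\theta/2}}$. We count the close returns of a point, giving large weights to the late ones:
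\begin{equation}\label{Rdef}
R_s(y,\omega)=\sum_{n\geq1}\delta_n^{-1/2}\,\one\{\dist(T_\omega^ny,y)<\min(s,\delta_n)\}.
\end{equation}

\begin{lemma}[Close returns]\label{retlem}
Assume (VOL), (APER), and \eqref{mix} for $m=2$.

(a) Uniformly in $\omega$ and $n\geq N_2^*(\omega)$, we have $\mu_\omega\{y\;|\;\dist(T_\omega^ny,y)<\delta_n\}\ll\delta_n^d$.

(b) For $\vol\times\P$-a.e.\ $(x,\omega)$, we have $\int_{B_{2r}(x)}R_{4r}(\cdot,\omega)\d\mu_\omega=o(r^d)$ as $r\to0$.
\end{lemma}

\begin{proof}
(a) We may assume that $\delta=\delta_n$ is small. Cover $M$ by $O(\delta^{-d})$ balls $B_\delta(z)$. By \eqref{smooth} there are functions $\one_{B_{2\delta}(z)}\leq h_z\leq\one_{B_{3\delta}(z)}$ of norm $O(\delta^{-\kappa})$. The measure in question is at most
\[
\sum_z\int_Mh_z\cdot h_z\circ T_\omega^n\d\mu_\omega\ll\delta^{-d}\big(\delta^{2d}+\delta^{-2\kappa}e^{-\gamma n^\theta}\big)\ll\delta^d .
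\]

(b) Since $\sum_n\delta_n^{d-1/2}<\infty$, part (a) gives $R_1(\cdot,\omega)\in L^1(\mu_\omega)$. Thus, for $\mu_\omega$-a.e.\ $y$, the sum $R_1(y,\omega)$ has finitely many nonzero terms. By (APER), $R_s(y,\omega)=0$ for all small $s$. Now apply Lebesgue's theorem to $R_{1/i}(\cdot,\omega)\rho_\omega$. For $\vol$-a.e.\ $x$ and every $i\in\N$,
\[
\limsup_{r\to0}\frac1{\vol(B_{2r}(x))}\int_{B_{2r}(x)}R_{4r}(\cdot,\omega)\d\mu_\omega\leq R_{1/i}(x,\omega)\rho_\omega(x).
\]
For $\vol$-a.e.\ $x$, the right side vanishes when $i$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pltthm}]
Steps (i)--(v) treat \eqref{hit} and \eqref{ret} together. Step (vi) is needed only for \eqref{ret} with $\kappa<1$, when the maps need not be Lipschitz.

(i) \emph{The good times.} Let $\rho(x)=\E(\rho_\omega(x))$ and $q(x,\omega)=\rho_\omega(x)/\rho(x)$, so that $q$ is the density of $\nu$ with respect to $\mu\times\P$. We collect all errors in one function,
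\[
e_r(x,\omega)=\frac{D(\omega)}{|\log r|^{1/3}}+\sup_{s\leq r}\left(\left|\frac{\mu_\omega(B_s(x))}{\mu(B_s(x))}-q(x,\omega)\right|+\frac1{s^d}\int_{B_{2s}(x)}R_{4s}(\cdot,\omega)\d\mu_\omega\right).
\]
The bracket is left-continuous in $s$, so $e_r$ is jointly measurable. By Lebesgue's theorem and Lemma~\ref{retlem}(b), $e_r\searrow0$ almost everywhere for $\mu\times\P$ as $r\searrow0$.

For $\mu$-a.e.\ $x$, apply the ergodic theorem to $q(x,\cdot)$, which is bounded with mean one, and apply Lemma~\ref{goodlem}(b) to $\min(1,e_{1/i}(x,\cdot))$. By Fubini's theorem, $\nu$-a.e.\ $(x,\omega)$ satisfies both conclusions, as well as $\rho(x)>0$, $q(x,\omega)>0$ and $e_r(x,\omega)\to0$. Fix such a pair, and fix $t>0$. From now on $r\to0$, and constants may depend on $x$, $\omega$ and $t$. Write
\[
B=B_r(x),\qquad p=\mu(B),\qquad p_k=\mu_{\sigma^k\omega}(B),\qquad X_k=\one_B\circ T_\omega^k .
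\]
Then $p\asymp p_0\asymp r^d$, and $p_k\ll p$ uniformly in $k$. The set of good times is
\[
A=\{k\in\N\;|\;r^{-2/3}\leq k\leq t/p,\ \ e_r(x,\sigma^k\omega)\leq1\}.
\]
By our choice of $(x,\omega)$, we have $p\sum_{k\leq t/p}\min(1,e_r(x,\sigma^k\omega))\to0$. It follows that
\begin{align}
&\#\{1\leq k\leq t/p\;|\;k\notin A\}=o(1/p),\label{few}\\
&\sum_{k\in A}\int_{B_{2r}(x)}R_{4r}(\cdot,\sigma^k\omega)\d\mu_{\sigma^k\omega}\to0,\label{Rsum}\\
&\sum_{k\in A,\ pk\in I}p_k=p\sum_{pk\in I}q(x,\sigma^k\omega)+o(1)\to|I|\quad\text{for every interval }I\subset(0,t].\label{mean}
\end{align}
Let $Q=\mu_\omega$ in the case of \eqref{hit}, and $Q=\mu_\omega|_B$ in the case of \eqref{ret}. Denote integration against $Q$ by $\E_Q$.

(ii) \emph{Separated visits.} Put $g=|\log4r|^{2/\theta}$. Then $e^{-\gamma g^\theta}$ decays faster than any power of $r$, and $\delta_n\geq4r$ for $n\leq g$. Call a tuple of times \emph{separated} if any two of its entries differ by more than $g$.

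By \eqref{smooth} there are functions $h^\pm$ of norm $O(r^{-2\kappa})$ with
\[
\one_{B_{r-r^2}(x)}\leq h^-\leq\one_B\leq h^+\leq\one_{B_{r+r^2}(x)} .
\]
By (VOL), $\int h^\pm\d\mu_{\sigma^k\omega}=p_k+o(p)$ uniformly in $k$. At times in $A\cup\{0\}$, the threshold of any fixed order is $O(|\log r|^{1/3})$, which is less than $g$. Bound $\one_B$ from both sides by $h^\pm$ and apply \eqref{mix}. When $Q=\mu_\omega|_B$, include the time $0$ and divide by $p_0$. This gives, uniformly,
\begin{equation}\label{sep}
\E_Q(X_{k_1}\cdots X_{k_m})=p_{k_1}\cdots p_{k_m}+o(p^m)\quad\text{for separated }(k_1,\dots,k_m)\in A^m .
\end{equation}
The threshold at the last time plays no role in \eqref{mix}, so the same argument gives
\begin{equation}\label{one}
\E_Q(X_k)\ll p\quad\text{for all }k>g .
\end{equation}

(iii) \emph{Deleting the other times.} The $Q$-probability of a visit to $B$ during $[1,g]$ tends to $0$. For $Q=\mu_\omega$ it is $O(gp)$. For $Q=\mu_\omega|_B$, such a visit forces $R_{4r}(\cdot,\omega)\geq1$, so the probability is at most $r^de_r(x,\omega)/p_0$. Combining this with \eqref{few} and \eqref{one}, we see that with $Q$-probability $1-o(1)$ the set of visit times in $[1,t/p]$ equals
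\[
\mathcal H=\{k\in A\;|\;X_k=1\}.
\]

(iv) \emph{The largest cluster.} Let
\[
V=\max_{k\in A}X_k\sum_{1\leq n\leq g}X_{k+n}.
\]
We claim that
\begin{equation}\label{V}
\E_Q(V^m)\to0\quad\text{for every }m\geq1 .
\end{equation}
We have $V^m\leq\sum_{k\in A}u_k\circ T_\omega^k$, where
\[
u_k=\one_B\cdot\Big(\sum_{1\leq n\leq g}\one_B\circ T_{\sigma^k\omega}^n\Big)^m .
\]
Define $\tilde u_k\geq u_k$ in the same way, with $B_{2r}(x)$ in place of $B$. If a point of $B_{2r}(x)$ returns to that ball $z\geq1$ times during $[1,g]$, then the last of these returns contributes at least $\delta_z^{-1/2}\gg z^m$ to $R_{4r}$. Hence $\tilde u_k\ll\one_{B_{2r}(x)}R_{4r}(\cdot,\sigma^k\omega)$, and \eqref{Rsum} gives
\begin{equation}\label{usum}
\sum_{k\in A}\int_M\tilde u_k\d\mu_{\sigma^k\omega}\to0 .
\end{equation}
This proves \eqref{V} for $Q=\mu_\omega$.

Let $Q=\mu_\omega|_B$, and assume (R') with $\kappa\geq1$, so that the maps have a common Lipschitz constant $K\geq1$. For $\eta=\exp(-r^{-\theta/2})$ we have $K^g\eta<r$. Orbits that start $\eta$-close therefore stay $r$-close up to time $g$, and \eqref{smooth} provides functions $u_k\leq h_k\leq\tilde u_k$ of norm $O(g^m\eta^{-\kappa})$. Every $k\in A$ is at least $r^{-2/3}$, so mixing of order two gives
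\begin{align*}
\E_Q(u_k\circ T_\omega^k)&\leq\frac1{p_0}\int_Mh^+\cdot h_k\circ T_\omega^k\d\mu_\omega\\
&\ll\int_M\tilde u_k\d\mu_{\sigma^k\omega}+r^{-d-2\kappa}g^m\exp\big(\kappa r^{-\theta/2}-\gamma r^{-2\theta/3}\big).
\end{align*}
The last term is $o(p)$. Summing over $k\in A$ and using \eqref{usum} proves \eqref{V}.

(v) \emph{Factorial moments.} Let $W=\#\mathcal H$, and let $I_1,\dots,I_m\subset(0,t]$ be intervals. Let $F$ be the number of tuples $(k_1,\dots,k_m)$ of distinct elements of $\mathcal H$ with $pk_i\in I_i$ for all $i$, and let $F'$ count the separated ones among them. Only $O(gp^{1-m})=o(p^{-m})$ tuples in $A^m$ are not separated. So \eqref{sep} and \eqref{mean} give
\begin{equation}\label{Fsep}
\E_Q(F')\to|I_1|\cdots|I_m| .
\end{equation}
In a tuple of distinct times that is not separated, some entry $k_j$ lies in $(k_i,k_i+g]$ for another entry $k_i$. Once $i$, $j$ and the entries other than $k_j$ are chosen, there are at most $V$ choices of $k_j\in\mathcal H$. Thus
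\begin{equation}\label{count}
0\leq F-F'\leq m^2W^{m-1}V .
\end{equation}
Let $F_0'$ denote $F'$ when every $I_i$ is $(0,t]$. The same count, with repeated entries allowed, gives $W^m\leq F_0'+m^2W^{m-1}(V+1)$. Distinguishing whether or not $W\geq2m^2(V+1)$, we obtain
\[
W^m\leq2F_0'+\big(2m^2(V+1)\big)^m .
\]
So $\E_Q(W^m)$ is bounded, by \eqref{Fsep} and \eqref{V}. H\"older's inequality and \eqref{V} now give $\E_Q(W^{m-1}V)\to0$. By \eqref{count},
\[
\E_Q(F)\to|I_1|\cdots|I_m| .
\]

Take disjoint intervals $J_1,\dots,J_l\subset(0,t]$, and let the list $I_1,\dots,I_m$ contain $J_i$ exactly $m_i$ times. We have shown that the mixed factorial moments of the counts $\#(p\mathcal H\cap J_i)$ converge to $\prod_i|J_i|^{m_i}$. By the method of moments \cite[Section 6.1]{JLR}, these counts converge jointly to independent Poisson variables with means $|J_i|$. By (iii), the same holds when all visits are counted.

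Finally, $t$ is arbitrary, and $p\tau_j\leq s$ exactly when there are at least $j$ visits in $[1,s/p]$. So the joint distribution functions of $(p\tau_j)_{j\geq1}$ converge to those of the arrival times of a standard Poisson process. Taking differences gives \eqref{hit} and \eqref{ret}.

(vi) \emph{Return times for H\"older maps.} It remains to prove \eqref{V} for $Q=\mu_\omega|_B$ when $\kappa<1$. Put $j=\lfloor|\log r|\rfloor$. By (R'), orbits that start $\eta$-close are $O(\eta^{\kappa^n})$-close at time $n$, and this is less than $r$ for $n\leq\sqrt j$. So the argument of (iv) proves \eqref{V} when the sum defining $V$ is restricted to $n\leq\sqrt j$. The remaining terms add at most $g\one_{\mathcal E}$, where $\mathcal E$ is the event that $X_kX_{k+n}=1$ for some $k\in A$ and $\sqrt j<n\leq g$. Since $g\asymp j^{2/\theta}$, it suffices to show that $Q(\mathcal E)\ll gj^{-a}$ for every $a\in\N$.

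For this paragraph, let $(x,\omega)$ vary again. Put $B'=B_{e^{-j}}(x)$ and
\[
\mathcal D_j=\{(y,\omega)\;|\;\dist(T_\omega^ny,y)<\delta_n\text{ for some }n>\max(\sqrt j,N_2^*(\omega))\}.
\]
By Lemma~\ref{retlem}(a), $\nu(\mathcal D_j)$ decays faster than any power of $j$. Let $G_j(x,\omega)$ be the set of $y\in B'$ such that one of the first $j^a$ returns of $(y,\omega)$ to $B'\times\Omega$ under $\S$ lies in $\mathcal D_j$. The first return map preserves the restriction of $\nu$, so
\[
\E\big(\mu_\omega(G_j(x,\omega))\big)\leq j^a\,\nu\big(\mathcal D_j\cap(B'\times\Omega)\big).
\]
The integral of the right side over $x$ is $O(j^ae^{-jd}\nu(\mathcal D_j))$. Hence $\sum_jj^ae^{jd}\mu_\omega(G_j(x,\omega))$ is integrable for $\vol\times\P$. We may therefore assume that it is finite, for every $a$, at the pair fixed in (i). As $p_0\asymp e^{-jd}$, this gives $Q(G_j)\ll j^{-a}$.

Let $y\in B\cap\mathcal E$, with $k$ as in the definition of $\mathcal E$. We have $B\subset B'$ and $N_2^*(\sigma^k\omega)\leq L_2|\log r|^{1/3}\leq\sqrt j$. So $\S^k(y,\omega)$ is a return to $B'\times\Omega$ that lies in $\mathcal D_j$. Either $y\in G_j$, or the orbit of $y$ visits $B'$ more than $j^a$ times during $[1,t/p]$. The bound \eqref{one} holds for visits to $B'$ with the same proof, so the $Q$-expected number of these visits is at most $g+O(1)$. Markov's inequality gives $Q(\mathcal E)\ll gj^{-a}$, as required.
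\end{proof}

\begin{remark}\label{localrem}
Suppose that $M$ is not compact, and let $U$ be a relatively compact open set. Restrict $x$ to $U$, and restrict $y$ to $U$ in Lemma~\ref{retlem} and in $\mathcal D_j$. All test functions in the proof are then supported in a fixed compact set, so the same estimates prove the theorem for $x\in U$. Countably many such sets cover $M$.
\end{remark}

\end{document}
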